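\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{CP or CPT? A degeneracy that outlasts any exposure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The T2K indication of leptonic CP violation can be fitted without a Dirac phase if neutrinos and antineutrinos have independent oscillation parameters. That degeneracy is approximate, and future data are expected to lift it. We show that, once CPT is not assumed, there are degeneracies in local field theory that survive any exposure. We first find when a real Hamiltonian with the standard masses and muon disappearance can reproduce a beam experiment exactly, and we build time-reversal invariant theories that match accelerator and reactor spectra together. Our main result is a CP-invariant theory, with a CP-symmetric vacuum and a single CPT-odd operator of dimension four, that reproduces to any prescribed accuracy the predictions of any Dirac phase for all terrestrial baselines, energies and channels. In this theory the differences between neutrino and antineutrino masses and mixing angles vanish, so no improvement of the usual bounds on CPT violation can exclude it.
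\end{abstract}

\maketitle

\section{Introduction}

The indication of leptonic CP violation reported by T2K~\cite{T2K} has since been examined jointly with NO$\nu$A~\cite{joint}, and Hyper-Kamiokande and DUNE are designed to turn it into a discovery. The standard analyses assume CPT invariance. Barenboim, Ternes and T\'ortola~\cite{BTT} dropped this assumption and fitted neutrinos and antineutrinos separately. They found that the accelerator and reactor data available in 2020 then excluded no value of the phase $\delta$ beyond $2\sigma$.

Later work treats this ambiguity as one that more data will remove. Jin \textit{et al.}~\cite{Jin} showed that a difference between the two atmospheric mass splittings mimics a shift of $\delta$, exactly in the flux-averaged asymmetry but only approximately in the spectrum. They propose to break the degeneracy with atmospheric neutrinos. The same difference could be probed down to $1.7\times10^{-5}$~eV$^2$ by JUNO, Hyper-Kamiokande and DUNE~\cite{Ngoc}. A complex phase can also be detected with neutrinos alone, by comparing baselines at equal energy~\cite{SS,CPSS}. Moreover, independent masses for particles and antiparticles require a nonlocal theory~\cite{BBLS,Greenberg}. Outside the context of CPT, de Gouv\^ea and Kelly~\cite{dGK} found that CP-conserving new interactions or sterile states can fake CP violation, again within the finite precision of DUNE.

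Here we show that the ambiguity can persist at any exposure, and that locality does not remove it. Two questions have to be separated. Let $M$ and $\overline M$ be the mass-squared matrices of neutrinos and antineutrinos. Up to flavor rephasings,
\begin{equation}
\text{CPT}:\ \overline M=M^*,\qquad
\text{CP}:\ \overline M=M,\qquad
\text{T}:\ M,\ \overline M\ \text{real}.
\end{equation}
The scenario without phases of Ref.~\cite{BTT} therefore conserves T. It still violates CP, because $\theta_{13}\neq\overline\theta_{13}$ distinguishes neutrinos from antineutrinos in vacuum. We construct imposters of both kinds, T invariant and CP invariant. They lie outside the constant-matrix parametrization of Ref.~\cite{BTT}, and they are meant as counterexamples rather than as proposals for new physics. All results are analytic, and no fit is performed.

In Sec.~\ref{sec:beam} we determine how a real Hamiltonian reproduces a single beam. In Sec.~\ref{sec:comb} we embed such Hamiltonians in local theories that also match reactor experiments. The main result, the CP-invariant imposter, is derived in Sec.~\ref{sec:cp}. The consequences for the bounds on CPT violation are discussed in Sec.~\ref{sec:bounds}, and we conclude in Sec.~\ref{sec:conc}.

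\section{Analysis of a single accelerator beam}
\label{sec:beam}

By the standard theory we mean three flavors with $H=M/2E+V$ and $\overline H=M^*/2E-V$, where $V=\mathrm{diag}(V_e,0,0)$ is the matter potential. We write $P_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)$ and $\Delta_{ij}=\Delta m^2_{ij}L/4E$, and $e_\mu$ is the muon flavor vector. Numerical illustrations use $\Delta m^2_{21}=7.5\times10^{-5}$~eV$^2$, $\Delta m^2_{31}=2.5\times10^{-3}$~eV$^2$, $\sin\theta_{13}=0.15$ and $|U_{\mu3}|^2=0.5$. Two Hermitian Hamiltonians acting along the same path satisfy
\begin{equation}
|P_{\alpha\beta}-P'_{\alpha\beta}|\le\int_0^L\|H-H'\|\,dx ,
\label{eq:duhamel}
\end{equation}
where $\|\cdot\|$ is the operator norm. Indeed, the integral bounds the distance between the two final states by Duhamel's formula, and this distance bounds their trace distance. In this section and the next, beams cross matter of constant density and near detectors are taken to see no oscillation.

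We begin with the most restrictive imposter. Fix the energy, and let $\lambda_j$ be the eigenvalues of the standard $H$ and $w_j$ the squared moduli of the muon components of its eigenvectors. These numbers determine $P_{\mu\mu}$ at every baseline. \textit{A real symmetric Hamiltonian with the same $\lambda_j$ and $w_j$ reproduces $P_{\mu e}$, $P_{\mu\mu}$ and $P_{\mu\tau}$ at the baseline $L$ if and only if}
\begin{equation}
P_{\mu e}P_{\mu\tau}\ \ge\ 16\,w_1w_2w_3\prod_{i<j}\sin^2\frac{(\lambda_i-\lambda_j)L}{2}.
\label{eq:criterion}
\end{equation}

To prove this, write the real Hamiltonian as $O\,\mathrm{diag}(\lambda_j)\,O^T$ with $O$ orthogonal. The muon row of $O$ can be taken to be $a=(\sqrt{w_1},\sqrt{w_2},\sqrt{w_3})$, and the electron row is then an arbitrary unit vector $o\perp a$. Define $z_j=a_je^{-i\lambda_jL}$, and let $x+iy$ be the projection of $z$ on the plane orthogonal to $a$, with $x$ and $y$ real. The appearance probability is
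\begin{equation}
P'_{\mu e}=|o\cdot z|^2=o^TWo,\qquad W=xx^T+yy^T .
\end{equation}
As $o$ turns, $P'_{\mu e}$ covers exactly the interval between the eigenvalues $W_-\le W_+$ of $W$ on that plane. Their sum is $1-|a\cdot z|^2=P_{\mu e}+P_{\mu\tau}$. Their product is
\begin{equation}
[a\cdot(x\times y)]^2=w_1w_2w_3\,\big(\det[\,1,\ \cos\lambda_jL,\ \sin\lambda_jL\,]\big)^2 ,
\end{equation}
which equals the right-hand side of Eq.~(\ref{eq:criterion}). The condition $(P_{\mu e}-W_-)(W_+-P_{\mu e})\ge0$ is therefore Eq.~(\ref{eq:criterion}). The same argument applies to $\overline H$.

At the T2K peak, $L=295$~km and $E=0.6$~GeV, we have $\Delta_{21}=0.047$ and $V_eL=0.15$. Since $w_1w_2w_3\le1/27$ and $|\lambda_2-\lambda_1|L/2\le\Delta_{21}+V_eL/2$, the right-hand side of Eq.~(\ref{eq:criterion}) is below $0.009$. The left-hand side exceeds about $0.02$ for every $\delta$, in both beam modes. An exact imposter thus exists there with no change in the mass splittings or in muon disappearance.

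Where Eq.~(\ref{eq:criterion}) fails, an exact imposter still exists if the $\lambda_j$ and $w_j$ may change. Let $b=(\sqrt{P_{\mu e}},0,\sqrt{P_{\mu\tau}})^T$ and $\sin\chi=|b|$, with $0\le\chi\le\pi/2$. Then
\begin{equation}
H'=\frac{\chi}{L\sin\chi}\,\big(e_\mu b^T+b\,e_\mu^T\big)
\quad\text{gives}\quad
e^{-iH'L}e_\mu=\cos\chi\,e_\mu-ib .
\label{eq:always}
\end{equation}
This Hamiltonian is real and depends continuously on the energy.

If we only work to first order in $\Delta_{21}$ and $V_eL$, a single term does the job for the whole spectrum. Rephase the flavors so that the third column $n$ of the mixing matrix is real, and call the second column $u$. Up to a multiple of the identity, $M=\Delta m^2_{31}nn^T+\Delta m^2_{21}uu^\dagger$. Consider
\begin{equation}
H'=\frac{\mathrm{Re}\,M}{2E}+\frac{K}{E^2}+V,\qquad
\overline H{}'=\frac{\mathrm{Re}\,M}{2E}-\frac{K}{E^2}-V,
\label{eq:K}
\end{equation}
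with the real, energy-independent matrix
\begin{equation}
K=\frac{\Delta m^2_{31}L}{8}\,(nd^T+dn^T),\qquad d=-\frac{(\mathrm{Im}\,M)\,e_\mu}{n_\mu}.
\end{equation}
We have $d_\mu=0$, and $d\cdot n=0$ because $n^Tu=0$. To first order, the new term therefore just tilts $n$ into $n+(L/4E)\,d$ for neutrinos.

The zeroth-order amplitude for $\nu_\mu\to\nu_\alpha$ is $\delta_{\alpha\mu}+\eta\,n_\alpha n_\mu$, where $\eta=e^{-2i\Delta_{31}}-1$. The first-order contributions of $V$ and of $\mathrm{Re}(uu^\dagger)$ are common to $H$ and $H'$. The remaining ones are
\begin{equation}
H:\ \ \frac{L}{2E}\,\mathrm{Im}\,M_{\alpha\mu},\qquad\qquad
H':\ \ -\eta\,\frac{L}{4E}\,\mathrm{Im}\,M_{\alpha\mu}.
\end{equation}
Both vanish for $\alpha=\mu$. For $\alpha\ne\mu$, the identity $2\,\mathrm{Re}\,\eta=-|\eta|^2$ shows that both change the probability by $-|\eta|^2(L/2E)\,n_\alpha n_\mu\,\mathrm{Im}\,M_{\alpha\mu}$. For $\alpha=e$ this is the familiar CP-odd term $-8J\Delta_{21}\sin^2\Delta_{31}$, where $J\simeq0.033\sin\delta$ is the Jarlskog invariant. Both contributions change sign for antineutrinos.

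Hence Eq.~(\ref{eq:K}) reproduces all six beam probabilities, at every energy and to all orders in $\theta_{13}$, up to terms of order $\Delta_{21}^2$ and $\Delta_{21}V_eL$. At the T2K peak we estimate the neglected terms in $P_{\mu e}$ at $10^{-3}$, the size of the solar term, while the term being imitated reaches $0.012$.

\section{Combined analysis of accelerator and reactor experiments}
\label{sec:comb}

We now show that these Hamiltonians arise in local T-invariant theories that also match the experiments at MeV energies. Take the real Dirac mass matrix with the standard masses and angles and with $\delta=0$. It already reproduces $P_{ee}$ and $\overline P_{ee}$ in any matter profile, since these do not depend on $\delta$. Call its mass-squared matrix $M_0$, and add to the Hamiltonian density
\begin{equation}
\nu_L^\dagger\,\Pi(-\vec\sigma\cdot\vec p,\ p_Z^2)\,\nu_L ,\qquad \vec p=-i\vec\nabla .
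\label{eq:poly}
\end{equation}
Here $\Pi$ is a polynomial whose coefficients are real symmetric flavor matrices, and $Z$ is the rotation axis of the Earth. These are local operators of the nonminimal Standard-Model Extension~\cite{KM}. They conserve T and cause no sidereal variation. Those even in $\vec\sigma\cdot\vec p$ violate CPT. For a beam with direction cosine $c_Z$,
\begin{equation}
H'=\frac{M_0}{2E}+V+\Pi(E,E^2c_Z^2),\qquad
\overline H{}'=\frac{M_0}{2E}-V-\Pi(-E,E^2c_Z^2).
\end{equation}

Consider finitely many $\nu_\mu$ and $\overline\nu_\mu$ beams with closed, bounded energy ranges above 20~MeV. Suppose that any two beams that overlap in energy have either different $|c_Z|$, or the same baseline and density. \textit{Then, for every $\delta$ and every $\epsilon>0$, some $\Pi$ reproduces within $\epsilon$ all the probabilities of these beams, together with the reactor and solar survival probabilities.}

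Indeed, Eq.~(\ref{eq:always}) prescribes a continuous real symmetric value of $\Pi$ on the arcs $(\pm E,E^2c_Z^2)$ of each beam. By assumption, these prescriptions do not conflict. On the disjoint compact region corresponding to $E\le20$~MeV we prescribe $\Pi=0$. By the Stone--Weierstrass theorem, a polynomial meets all the prescriptions within $\epsilon/L_{\max}$, where $L_{\max}$ is the longest path involved. Equation~(\ref{eq:duhamel}) completes the proof.

For a single beam no dependence on $p_Z$ is needed, and the theory is rotationally invariant. The latitudes of the sites give $|c_Z|<0.05$ for T2K and Hyper-Kamiokande, $|c_Z|\simeq0.16$ for DUNE and $|c_Z|\simeq0.6$ for NO$\nu$A, so all four can be matched at once. This does not contradict the tests of Refs.~\cite{SS,CPSS}, which assume a common Hamiltonian for the baselines compared.

The polynomial may be of very high degree. The simpler Eq.~(\ref{eq:K}), however, follows from a renormalizable theory in which CPT is broken only by right-handed singlets $N_j$, a possibility considered for the seesaw in Ref.~\cite{CK}. With real flavor vectors $m_j$ and real constants $t_j$, take
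\begin{equation}
\mathcal L=i\nu_L^\dagger\overline\sigma^\rho\partial_\rho\nu_L
+\sum_j\Big[iN_j^\dagger\sigma^\rho\partial_\rho N_j-2t_jN_j^\dagger N_j-(\nu_L^\dagger m_jN_j+\text{h.c.})\Big].
\end{equation}
A plane wave of frequency $\omega$, momentum $p$ and negative helicity obeys $(\omega-p)\nu_L=\sum_jm_jN_j$ and $(\omega+p-2t_j)N_j=m_j^T\nu_L$. Eliminating the singlets and using $p\simeq\omega$ gives, away from the poles,
\begin{equation}
\mathcal H(\omega)=\sum_j\frac{m_jm_j^T}{2(\omega-t_j)},\qquad
H'=\mathcal H(E)+V,\qquad \overline H{}'=-\mathcal H(-E)-V .
\end{equation}
Similar poles describe refraction on dark matter~\cite{CCK}, which is also known to produce apparent CPT violation~\cite{GM}.

Adding a multiple of the identity makes any real symmetric $3\times3$ residue positive semidefinite with rank at most two, and changes no probability. Two singlets per pole are therefore enough, and ten singlets realize
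\begin{equation}
\mathcal H(\omega)=\frac{M_0}{2\omega}+F(\omega)\left[\frac{\mathrm{Re}\,M-M_0}{2\omega}+\frac{K}{\omega^2}\right],\qquad
F(\omega)=\frac{\omega^4}{(\omega^2-t_1^2)(\omega^2-t_2^2)} .
\label{eq:poles}
\end{equation}
We choose the flavor signs so that $M_0$ and $M$ share the eigenvector $n$, which makes $\mathrm{Re}\,M-M_0$ of order $\Delta m^2_{21}$.

For $t_1=50$~MeV and $t_2=70$~MeV, one finds $F=1.02$ at the T2K peak, so Eq.~(\ref{eq:K}) is recovered there to $2\%$ of the new terms. At 4~MeV one finds $F=2\times10^{-5}$. The tilt of $n$, which is $0.02\,|\sin\delta|$ at the T2K peak, is then below $10^{-4}$, and reactors see essentially the standard theory. Unlike Eq.~(\ref{eq:poly}), this model is tied to one baseline. At another baseline $L'$ its apparent $\sin\delta$ is multiplied by $L/L'$ at first order, that is, by $0.36$ at NO$\nu$A and $0.23$ at DUNE.

In summary, muon neutrino beams and reactors do not establish a complex phase unless the form of CPT violation is restricted. These imposters could still be exposed by atmospheric neutrinos, or by comparing $\nu_\mu\to\nu_e$ with $\nu_e\to\nu_\mu$. The next one escapes those tests as well.

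\section{A CP-invariant imposter for all terrestrial experiments}
\label{sec:cp}

The idea is to let the baryon number of the Earth supply the imaginary part of the mass matrix. Neutrino masses that depend on the environment through a light scalar are well known~\cite{KNW,Zurek}, as is their interplay with the measurement of $\delta$~\cite{GP}. The alignment of a scalar inside dense bodies is familiar from chameleons~\cite{KW} and axions~\cite{HH}. The new ingredient is a CPT-odd source, which allows the theory to be exactly CP invariant.

Let $U(\delta)$ be the mixing matrix to be imitated, in the standard parametrization, and split
\begin{equation}
m\equiv U(\delta)\,\mathrm{diag}(m_1,m_2,m_3)=m_R+i\,m_I
\end{equation}
into real and imaginary parts. We introduce two real scalars $\sigma$ and $\phi$. Below the electroweak scale, the kinetic and gauge terms are supplemented by
\begin{equation}
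\mathcal L=-\Big[\overline\nu_L\Big(m_R+i\,m_I\frac{\phi}{f}\Big)\nu_R+\text{h.c.}\Big]
-\frac{\lambda}{4}(\sigma^2+\phi^2-f^2)^2+\kappa^2f\,\sigma+g\,\phi\,J_B^0 .
\label{eq:L}
\end{equation}
Here $J_B^0=n_B$ is the baryon number density in a preferred frame, and all the constants are positive. The motion of the Earth in that frame only rescales $n_B$ slightly, and we ignore it. No operator has dimension above four.

Under CP, the matrix between $\overline\nu_L$ and $\nu_R$ is conjugated and $J_B^0$ changes sign. With $\sigma$ even and $\phi$ odd, Eq.~(\ref{eq:L}) is therefore CP invariant. (The quark phase plays no role and is set aside.) All terms but the last are Lorentz invariant and conserve CPT, under which $\phi$ is even. The last term is odd under CPT and under T.

Without matter, the potential has a unique minimum, at $\phi=0$. The mass matrix is then real, and neutrinos and antineutrinos oscillate identically. In matter the source pulls the field toward $\phi=f$, where the mass matrix equals $m$. We now bound how closely this value is reached.

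We take the radial mode to be heavy, $\lambda f^2\gg\kappa^2,\ gn_B/f$, so that $(\sigma,\phi)=f(\cos\zeta,\sin\zeta)$. With $q(\vec x)=gn_B/f\ge0$, the static energy is
\begin{equation}
f^2\int d^3x\,\Big[\tfrac12|\vec\nabla\zeta|^2+\kappa^2(1-\cos\zeta)-q\sin\zeta\Big].
\end{equation}
Replacing $(\sigma,\phi)$ by $(|\sigma|,|\phi|)$ never raises it, so there is a ground state with $0\le\zeta\le\pi/2$. The energy is strictly convex on this range, so there is only one such state. In terms of $\xi=\pi/2-\zeta$, it satisfies
\begin{equation}
-\nabla^2\xi+q\sin\xi-\kappa^2\cos\xi=0 .
\label{eq:eom}
\end{equation}
By the strong maximum principle, $\sigma$ and $\phi$ vanish nowhere. Any other ground state would thus differ from this one by an overall sign of $\sigma$ or $\phi$, which costs energy.

The ground state is therefore unique, and CP is not broken spontaneously either. A mirror Earth made of antimatter would have the opposite $\phi$, and its antineutrinos would oscillate exactly as our neutrinos do.

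Suppose that $n_B\ge n_0>0$ in a ball of radius $R$, with an arbitrary nonnegative density outside it, and define
\begin{equation}
\ell=\sqrt{\frac{\pi f}{2gn_0}} .
\end{equation}
Using $\sin\xi\ge2\xi/\pi$ and $\cos\xi\le\pi/2-\xi$ in Eq.~(\ref{eq:eom}), we obtain
\begin{equation}
-\nabla^2\xi+\big[\ell^{-2}\,\Theta(R-r)+\kappa^2\big]\xi\ \le\ \frac{\pi}{2}\kappa^2 .
\end{equation}
The maximum principle gives $\xi\le\xi_+$, where $\xi_+$ is the bounded solution of the corresponding equality. With $k^2=\ell^{-2}+\kappa^2$ and $c=\pi\kappa^2/2k^2$, this solution is
\begin{equation}
\xi_+(r)=
\begin{cases}
c+(\xi_s-c)\,\dfrac{R\sinh kr}{r\sinh kR}, & r\le R,\\[3mm]
\dfrac{\pi}{2}-\Big(\dfrac{\pi}{2}-\xi_s\Big)\dfrac{R}{r}\,e^{-\kappa(r-R)}, & r\ge R .
\end{cases}
\end{equation}
Continuity of the derivative at $r=R$ requires
\begin{equation}
(\xi_s-c)(k\coth kR+\kappa)=\Big(\frac{\pi}{2}-c\Big)\Big(\kappa+\frac1R\Big).
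\end{equation}
Since $\coth kR\ge1$ and $k\ge1/\ell$, it follows that
\begin{equation}
\xi_s\le\frac{\pi}{2}\,\frac{\kappa^2+(k-\kappa)(\kappa+1/R)}{k^2}\le\frac{\pi}{2}\Big(\kappa+\frac1R\Big)\ell .
\end{equation}
The function $\xi_+$ increases with $r$, and its slope outside the ball is at most $(\pi/2)(\kappa+1/R)$. Hence, everywhere up to a height $h$ above the ball,
\begin{equation}
\xi\le\frac{\pi}{2}\Big(\kappa+\frac1R\Big)(\ell+h).
\label{eq:xi}
\end{equation}

It remains to translate this into probabilities. The local mass matrix is $m'=m_R+i\,m_I\cos\xi$, and the Hamiltonians are
\begin{equation}
H'=\frac{m'm'^\dagger}{2E}+V,\qquad \overline H{}'=\frac{(m'm'^\dagger)^*}{2E}-V .
\label{eq:local}
\end{equation}
The matrix $m'$ is a convex combination of $m$ and $m^*$, so its norm is at most the largest neutrino mass $m_{\max}$. In the standard parametrization $\|\mathrm{Im}\,U\|=\sin\theta_{13}|\sin\delta|$, which gives $\|m'-m\|\le\frac12\xi^2\sin\theta_{13}|\sin\delta|\,m_{\max}$. Therefore $\|m'm'^\dagger-mm^\dagger\|\le\xi^2\sin\theta_{13}|\sin\delta|\,m_{\max}^2$. Equations~(\ref{eq:duhamel}) and (\ref{eq:xi}) now yield our main result:
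\begin{equation}
\boxed{\ |P'_{\alpha\beta}-P_{\alpha\beta}|\le
\frac{\pi^2}{4}\,\sin\theta_{13}\,|\sin\delta|\;\frac{m_{\max}^2L}{2E}\,
\Big(\kappa+\frac1R\Big)^2(\ell+h)^2\ }
\label{eq:main}
\end{equation}
\textit{This holds in all nine channels, for neutrinos and antineutrinos, for either mass ordering, and for any density profile along any path that stays below the height $h$.} No expansion in the oscillation parameters has been made.

As an illustration, take $f=100$~MeV, $g=3\times10^{-22}$ and $\kappa=1/R$. The ball with $R=6350$~km has a density of at least 1~g/cm$^3$, so $n_0=4.6\times10^9$~eV$^3$ and $\ell=2.1$~km. The whole surface of the Earth lies below $h=35$~km, and Eq.~(\ref{eq:main}) gives
\begin{equation}
|P'_{\alpha\beta}-P_{\alpha\beta}|<2\times10^{-4}\,\Big(\frac{m_{\max}}{0.05~\text{eV}}\Big)^2\,\frac{L/E}{500~\text{km/GeV}} .
\end{equation}

To reach arbitrary accuracy, we enlarge the ball to include the atmosphere up to the height where neutrinos are produced, and take for $n_0$ the density of the air there. Then $h=0$ for every accelerator, reactor and atmospheric experiment, and the right-hand side of Eq.~(\ref{eq:main}) vanishes like $f/g$. By dominated convergence, every expected event rate tends to its standard value. Thus, for any finite set of terrestrial oscillation experiments with any finite exposures, there are parameters for which the expected $\Delta\chi^2$ between the two theories is as small as we wish.

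Solar neutrinos leave the ball and are not covered by Eq.~(\ref{eq:main}). They are, however, produced and detected in regions where $m'\simeq m$. For $\kappa=1/R$ the field in between varies over distances much longer than their oscillation lengths, and their averaged probabilities are unchanged to the extent that this evolution is adiabatic.

Note that CPT violation is essential. If both CP and CPT held, so would T. In uniform, static, unpolarized matter one would then have $P_{\mu e}=P_{e\mu}$, unless T were broken spontaneously, and the standard probabilities with $J\ne0$ could not be matched in all channels.

\section{Consequences for the bounds on CPT violation}
\label{sec:bounds}

CPT invariance in oscillations is usually tested through the differences between the two mass splittings and three angles of neutrinos and those of antineutrinos. At $3\sigma$, Ref.~\cite{BTT} obtained
\begin{equation}
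|\Delta m^2_{31}-\Delta\overline m^2_{31}|<2.5\times10^{-4}~\text{eV}^2,\qquad
|\sin^2\theta_{13}-\sin^2\overline\theta_{13}|<0.029 ,
\end{equation}
and the solar sector was updated in Ref.~\cite{solar}. We do not tighten these limits. Our results instead determine what tightening them can achieve.

In the T-invariant model of Eqs.~(\ref{eq:K}) and (\ref{eq:poles}), the effective mass splittings and $|U_{\mu3}|$ are the same for neutrinos and antineutrinos at first order. The programs of Refs.~\cite{Jin,Ngoc} therefore do not target it. The difference appears in the electron row, where the tilt of $n$ gives
\begin{equation}
\sin^2\theta_{13}-\sin^2\overline\theta_{13}=\frac{L}{E}\,n_ed_e=-\frac{4J\Delta_{21}}{|U_{\mu3}|^2}\simeq-0.012\,\sin\delta
\end{equation}
at the T2K peak. This is less than half the limit above. Excluding the model in this way requires that sensitivity at accelerator energies, in an independent channel such as $\nu_e$ and $\overline\nu_e$ survival.

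In the CP-invariant model no sensitivity is enough. By Eq.~(\ref{eq:local}), the relation $\overline M=M^*$ holds exactly at every point, so all five differences vanish. Beams would measure $\delta=-\overline\delta$ in the convention where $M$ and $\overline M$ are parametrized alike, just as CPT requires. The searches for T violation of Refs.~\cite{SS,CPSS} would return their standard positive result, and correctly so, since T is violated. Only the inference from T violation to CP violation would be wrong. The model could be tested by oscillations far from the Earth, or by searches for the scalar outside oscillation physics.

\section{Conclusions}
\label{sec:conc}

The degeneracy found in Ref.~\cite{BTT} concerned the statistical reach of a particular data set, within a nonlocal parametrization. We have shown that the underlying ambiguity depends on neither restriction. Local T-invariant theories reproduce the beam and reactor spectra of any Dirac phase to any accuracy, and a renormalizable one does so for a single beam at first order in the solar splitting and the matter potential. A CP-invariant theory with one CPT-odd operator reproduces every terrestrial oscillation probability, with the error bounded by Eq.~(\ref{eq:main}). Terrestrial oscillation experiments alone therefore cannot establish leptonic CP violation, at any exposure, without an assumption about CPT.

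The constructions have limits. We have treated the scalar potential classically and make no claim that it is natural. We have not analyzed cosmological, astrophysical or fifth-force constraints, which may restrict the parameters, nor the loop-induced effects of Eq.~(\ref{eq:poly}) on charged leptons. Nothing here favors these theories over the standard one.

Finally, a measurement of $\delta$ is often valued as a clue to the origin of the baryon asymmetry. In the theory of Eq.~(\ref{eq:L}) the relation is reversed: the vacuum has no leptonic phase, and the sign of the observed one is set by the fact that the Earth is made of matter.

\end{document}
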